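# Redshift of the decay products and the survival of a universe with an unstable vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** A universe with an unstable vacuum is said to survive if the growth rate $3H$ of its volume exceeds the decay rate $\Gamma_M(t)$. Earlier analyses inserted into this criterion the late time rate $2(\lambda+1)/t$ of a static system, where $\lambda$ is the threshold exponent of the energy distribution. We study a unitary model in which the energies of the decay products are redshifted as $a^{-\sigma}$. We prove that the late time rate is then $(\lambda+1)(\sigma H+2/L)$, where $L$ is the horizon of the products. The result needs neither weak coupling nor the Markov approximation. It holds for all sufficiently slow expansion histories with $w\ge-1$ and $w$ bounded, uniformly up to infinite time. In a de Sitter phase the power law tail disappears, and what replaces it is outrun by the volume for $\sigma(\lambda+1)<3$ but not for $\sigma(\lambda+1)>3$. The usual threshold $\lambda=1/2$ of nonrelativistic products lies exactly on the boundary, and we resolve this case at the next order.

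Key words: *False vacuum, Non-exponential decay, Expanding universe*

## 1 Introduction

The theory of false vacuum decay goes back to Coleman, Callan and De Luccia [1–3]. It is of direct interest because the measured Higgs and top masses point to a metastable electroweak vacuum [4]. Khalfin [5] showed that an unstable state whose energy is bounded below cannot decay exponentially forever. Krauss and Dent [6] observed that the resulting power law tail would be overwhelmed by inflation, and Winitzki [7] worked out the consequences for the landscape.

Urbanowski [8] turned this observation into a criterion. If $\mathcal P(t)$ is the survival probability and $a(t)$ the scale factor, the effective volume $\Pi=a^3\mathcal P$ does not decrease when

$$d_{H,\Gamma}=3H(t)-\Gamma_M(t)\ge0. \tag{1}$$

For an energy distribution $\omega(E)\sim(E-E_{min})^\lambda$ he used

$$\Gamma_M(t)\simeq 2(\lambda+1)/t \tag{2}$$

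and found that (1) holds today for $\lambda\le0.4265$. In [9] he argued that a false vacuum with a lifetime much shorter than inflation is very likely to survive.

All these papers use the decay law of a static system. In [8] the expansion enters through a multiple of the unit operator, so it cannot affect the decay. The tail, however, comes from slow decay products that rebuild the initial state, and the expansion carries these products away. Krauss and Dent left it as an open question whether the tail persists. From a wave packet argument, which they credit to Guth, they suggested that it may fall off faster.

Several related problems have been studied. Memory equations for decay in an expanding universe were derived in [10, 11] and solved in the Markov approximation, which does not capture the tail. Non-Markovian relaxation of a qubit in de Sitter space was treated in [12], and thermal off-shell effects in [13]. A cosmological constant is known to make the tails of classical waves exponential [14]. We know of no derivation of the quantum tail for a general expansion history.

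We keep the framework of [6, 8], in which a false vacuum domain is one unstable quantum state, and let the expansion act on its decay products. The main result is that (2) is replaced by

$$\Gamma_M(t)\simeq(\lambda+1)\Big(\sigma H(t)+\frac{2}{L(t)}\Big),\qquad L(t)\simeq a^\sigma(t)\int_0^t\frac{ds}{a^\sigma(s)}, \tag{3}$$

with a controlled error. Here $\sigma=1$ for massless products and $\sigma=2$ for nonrelativistic ones. For $H=0$ we recover (2). In general the change is as large as the terms compared in (1).

Sec. 2 collects the facts needed about the static problem, and Sec. 3 defines the model. Relation (3) is proved in Sec. 4. The survival probability and the de Sitter phase are treated in Sec. 5, and the consequences for (1) in Sec. 6.

## 2 Preliminaries: Decay without expansion

We put $\hbar=c=1$ and $E_{min}=0$, and measure time in a fixed microscopic unit. The survival amplitude $A(t)$ of the state $|M\rangle$ determines $\mathcal P=|A|^2$, the instantaneous energy $E_M$ and the decay rate:

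$$i\dot A/A=E_M(t)-\tfrac i2\Gamma_M(t). \tag{4}$$

We use the Friedrichs model [15]. The state $|M\rangle$ has bare energy $E_0$ and is coupled to a continuum $E>0$ by $v(E)=E^{\lambda/2}f(E)$, with $\lambda>0$. The form factor $f$ may take values in a Hilbert space of channels. We assume that $f$ is smooth on $[0,\infty)$, vanishes nowhere, and decreases rapidly together with its derivatives. We also assume that

$$E_*=E_0-\int_0^\infty\frac{\|v(E)\|^2}{E}\,dE>0, \tag{5}$$

which excludes a bound state below threshold. We write $\beta=\lambda+1$ and fix $0<\delta<1$ with $\delta\le\lambda$.

The following elementary bound is used repeatedly. Let $g$ be smooth on $(0,\infty)$ and rapidly decreasing with its derivatives, and let $|g^{(j)}(E)|\le C_jE^{p-j}$ for $E\le1$, with $p>-1$. Then $|\int_0^\infty g\,e^{-iEx}dE|\le C(1+x)^{-p-1}$. To see this, split the integral smoothly at $E\sim1/x$ and integrate the outer part by parts.

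Apply this to

$$F(r,x)=\int_0^\infty E^\lambda\langle f(rE),f(E)\rangle e^{-iEx}dE,\qquad0\le r\le1. \tag{6}$$

It gives

$$|\partial_r^j\partial_x^kF|\le C_{jk}(1+x)^{-\beta-j-k}. \tag{7}$$

The term $\|f(0)\|^2E^\lambda e^{-E}$ has the transform $\Gamma(\beta)\|f(0)\|^2(1+ix)^{-\beta}$, where $\Gamma(\beta)$ is Euler's function. Subtracting it, we find for $\phi=x^\beta F$ and $x>0$

$$|\phi|\le C,\qquad|\phi-c_0|+|\partial_r\phi|+x|\partial_x\phi|\le\frac Cx,\qquad c_0=\Gamma(\beta)\|f(0)\|^2e^{-i\pi\beta/2}. \tag{8}$$

The static amplitude solves $\dot A_0+iE_0A_0+K_0*A_0=0$, with $K_0(\tau)=F(1,\tau)$. Its Laplace transform is $1/\Delta(z)$, where $\Delta=z+iE_0+\hat K_0(z)$ and $\Delta(0)=iE_*$.

The function $\Delta$ has no zero for $\Re z\ge0$. Indeed, $\Re\Delta\ge\Re z$ there, $\Re\Delta(-iE)=\pi\|v(E)\|^2>0$ for $E>0$, and $|\Delta(-iE)|\ge E_*$ for $E\le0$. Hence

$$A_0(t)=\int_0^\infty\omega(E)e^{-iEt}dE,\qquad\omega(E)=\frac{\|v(E)\|^2}{|\Delta(-iE)|^2}. \tag{9}$$

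Acting on $\int_0^\infty K_0(\tau)(e^{iE\tau}-1)d\tau$, the operator $E\partial_E$ replaces $K_0$ by $-\partial_\tau(\tau K_0)$, which obeys the same bounds. Since $|e^{iE\tau}-1|\le\min(2,E\tau)$, every $(E\partial_E)^j[\Delta(-iE)-iE_*]$ is $O(E^\delta)$ at small $E$. Thus $\omega=\|f(0)\|^2E_*^{-2}E^\lambda e^{-E}+O(E^{\lambda+\delta})$, with the corresponding bounds on derivatives. For $B_0=(1+t)^\beta A_0$ and $B_*=c_0/E_*^2$ we obtain

$$|B_0-B_*|+(1+t)|\dot B_0|\le C(1+t)^{-\delta},\qquad\int_0^\infty A_0\,dt=\frac1{iE_*}. \tag{10}$$

This is the static result (2).

We also need the amplitude $G_R$ obtained by setting $K_0(\tau)=0$ for $\tau>R$. It satisfies $G_R=A_0+A_0*(K_0\mathbf 1_{\tau>R})*G_R$. For large $R$ the Neumann series gives $\|G_R\|_1\le2\|A_0\|_1$. The truncated function $\Delta$ is entire, has no zero for $\Re z\ge0$, and behaves as $z$ at infinity in every right half-plane. Shifting the inversion contour shows that $G_R$ decays exponentially. Hence for a small $\alpha=\alpha(R)>0$,

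$$|G_R(t)|\le C_Re^{-\alpha t},\qquad\int_0^\infty|G_R|e^{\alpha t}dt\le3\|A_0\|_1. \tag{11}$$

If $\dot U+iE_0U+\int_0^RK_0(\tau)U(t-\tau)d\tau=S$ for $t\ge T\ge R$, variation of constants gives

$$|U(t)|\le\int_T^t|G_R(t-s)S(s)|\,ds+C_Re^{-\alpha(t-T)}\sup_{[T-R,T]}|U|. \tag{12}$$

## 3 A unitary model of decay in an expanding universe

Let $|M\rangle$ be created at $t=0$, with $a(0)=1$, and put $b=a^\sigma$ and $h=\dot b/b=\sigma H$. A continuum state with comoving label $k$ has energy $k/b(t)$. The energy $E_0$ and the coupling to states of a given physical energy do not change. The Schrödinger equation is therefore

$$i\dot A=E_0A+\int_0^\infty b^{-1/2}\langle v(k/b),\psi(k)\rangle dk,\qquad i\dot\psi=\frac kb\psi+b^{-1/2}v(k/b)A, \tag{13}$$

with $A(0)=1$ and $\psi(k,0)=0$. The Hamiltonian is self-adjoint. In the variable $E=k/b$ it equals the static Hamiltonian plus $h(t)$ times the generator of dilations of the continuum. That generator is not bounded below, so Khalfin's theorem does not apply.

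For example, let the decay produce $n$ quanta with a fixed amplitude $u(\mathbf p_1,\dots,\mathbf p_n)$, the $\mathbf p_i$ being physical momenta. In comoving momenta the coupling is $a^{-3n/2}u(\mathbf k_1/a,\dots,\mathbf k_n/a)$, and polar coordinates lead to (13). If $u$ scales as $p^j$ at small momenta, counting phase space gives

$$\sigma\beta=3n+2j. \tag{14}$$

Define

$$\eta(t)=1+\int_0^t\frac{ds}{b(s)},\qquad L=b\eta,\qquad\dot L=1+hL. \tag{15}$$

The microscopic term 1 only regularizes $t=0$. For $\sigma=1$, $L$ is the particle horizon counted from the creation of the state. Eliminating $\psi$ and substituting $k=b(s)E$, we obtain the exact equation

$$\dot A+iE_0A+\int_0^tr^{\beta/2}F(r,x)A(s)\,ds=0,\qquad r=\frac{b(s)}{b(t)},\quad x=b(s)[\eta(t)-\eta(s)]. \tag{16}$$

We allow every history with $h\in C^1$ and

$$0\le h\le1,\qquad0\le-\dot h\le Nh^2, \tag{17}$$

where $N\ge1$ is fixed. In a flat Friedmann universe $-\dot H=\frac32(1+w)H^2$, so the second condition says that $w\ge-1$ and that $w$ is bounded. Inflation followed by radiation, matter and a final de Sitter phase is included. From now on $C$ and $O(\cdot)$ depend only on $E_0,f,\lambda,\delta$ and $N$.

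The local rate of change of the background and the associated time scale are

$$\nu=h+\frac1{1+t},\qquad\ell=\frac1{2N\nu},\qquad t'=t-\ell(t). \tag{18}$$

They satisfy

$$\frac1L\le\nu\le C\Big(h+\frac2L\Big),\qquad\nu\eta\le3,\qquad0\le\dot\ell\le\frac12. \tag{19}$$

The first inequality follows from $L\ge1+t$. For the second, $L\le e(1+t)$ if $h(0)t\le1$, and otherwise (17) gives $h\ge1/((N+1)t)$. The third follows from $h(t)\int_0^tds/b\le\int_0^th\,ds/b\le1$, and the last from $0\le-\dot\nu\le N\nu^2$.

Consequently $t'$ is increasing, $t'\ge t/3$ for $t\ge3$, and

$$\nu(t)\le\nu(s)\le2\nu(t),\qquad\frac{b(t)}{b(s)}\le e,\qquad\frac{\eta(t)}{\eta(s)}\le e\qquad(t'\le s\le t). \tag{20}$$

## 4 Late time behavior of the decay rate

**Theorem 1.** *There are constants $C$ and $T_0$ such that for each $T\ge T_0$ there is $h_*>0$ with the following property. For every history (17) with $h(0)\le h_*$ and all $t\ge T$, one has $A(t)\ne0$ and*

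$$\Big|\Gamma_M(t)-\beta\Big(h+\frac2L\Big)\Big|+|E_M(t)|\le C\,\eta^{-\delta}\Big(h+\frac2L\Big), \tag{21}$$

*where $\eta^{-\delta}\le CT^{-\delta}$. If moreover $H(t)\to0$, the left side is $o(h+2/L)$ as $t\to\infty$.*

The smallness of $h(0)$ requires the static decay to reach its tail within a small fraction of a Hubble time. This is the short lifetime regime of [8, 9].

To prove the theorem, we divide out the expected tail by writing $A=b^{-\beta/2}\eta^{-\beta}B$. Then

$$\dot B+\Big(iE_0-\frac{\beta h}2-\frac\beta L\Big)B+\int_0^tQ(t,s)B(s)\,ds=0,\qquad Q=F(r,x)\Big(\frac{\eta(t)}{\eta(s)}\Big)^\beta. \tag{22}$$

Put $\theta=\eta^{-\delta}$. By (4) and (19), relation (21) follows from $|\dot B|\le C\nu\theta|B|$. Note that $\nu^\delta\le C\theta$. We treat the recent past $s\ge t'$ and the remote past $s\le t'$ separately.

**The recent past.** Let $\tau=t-s\le\ell$. By (20), $1-r$ and $\ln[\eta(t)/\eta(s)]$ are $O(\nu\tau)$, while $\tau/e\le x\le\tau$ and $\tau-x=O(\nu\tau^2)$. With $\partial=\partial_t+\partial_s$ we also have

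$$\partial r=[h(s)-h(t)]r=O(\nu^2\tau),\qquad\partial\ln\frac{\eta(t)}{\eta(s)}=\frac1{L(t)}-\frac1{L(s)}=O(\nu^2\tau),$$

$$\partial x=\int_s^t[h(s)-h(u)]\frac{b(s)}{b(u)}du=O(\nu^2\tau^2).$$

By (7), $|Q-K_0(\tau)|$ and $|\partial Q|/\nu$ are at most $C\nu\tau(1+\tau)^{-\beta}\le C\nu\tau^{-\delta}$. Therefore

$$\int_{t'}^t|Q-K_0|\,ds\le C\nu^\delta,\qquad\int_{t'}^t|\partial Q|\,ds\le C\nu^{1+\delta}. \tag{23}$$

**The remote past.** After a long inflation, $B(s)/B(t)$ need not be of order one for $s\le t'$. To control this region we replace $\eta(t)$ by a free variable $\xi\ge\eta(t)$ and define

$$x=b(s)[\xi-\eta(s)],\qquad\rho(s,\xi)=\frac1{L(s)}+\frac1x=\frac{\xi}{\eta(s)x},\qquad m(s,\xi)=\frac{\eta(s)}{\xi[\xi-\eta(s)]}. \tag{24}$$

At $\xi=\eta(t)$ we have $Q=\phi(r,x)\rho^\beta$. Direct calculation gives

$$\partial_s\ln m=\rho,\qquad\partial_\xi\ln\rho=-m,\qquad\rho m=b(s)/x^2. \tag{25}$$

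Since $s+\ell(s)\le t$ and $h\ell\le1/2$, we have $x\ge\ell(s)/2$. Hence $\rho\le C\nu(s)\le C$. Together with (8) and (25), this gives $|\partial_\xi(\phi\rho^\beta)|\le C\rho^\beta m$ at fixed $r$.

A tilde will denote the value at $s=t'$. At $\xi=\eta(t)$, relations (19) and (20) imply

$$\frac{b(t)\nu(t)}C\le\tilde m\le Cb(t)\nu(t),\qquad\frac rx=\frac{\eta(t)}{\eta(s)}\frac m{b(t)}\le C\frac m{\tilde m}. \tag{26}$$

The remote past is described by the two functions

$$\Psi(t,\xi)=\int_0^{t'}\phi(0,x)\rho^\beta B(s)\,ds,\qquad\Xi(t,\xi)=\frac1{\tilde m}\int_0^{t'}\rho^\beta m\,|B(s)|\,ds. \tag{27}$$

Both extend continuously to $\xi=\infty$, and $\Xi>0$. We now use (8), (26) and $\partial_tQ=b(t)^{-1}\partial_\xi(\phi\rho^\beta)-h(t)r\rho^\beta\partial_r\phi$ to get

$$|\partial_\xi\Psi|\le C\tilde m\,\Xi,\qquad\Big|\int_0^{t'}QB\,ds-\Psi\Big|\le C\Xi,\qquad\int_0^{t'}|B\,\partial_tQ|\,ds\le C\nu\,\Xi. \tag{28}$$

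The last two bounds are taken at $\xi=\eta(t)$.

**The continuity argument.** We show that, for suitable $M_1,M_2\ge1$,

$$\Xi(t,\xi)\le M_1\theta|\Psi(t,\xi)|\quad\text{for }\eta(t)\le\xi\le\infty,\qquad|\dot B|\le M_2\nu\theta|B|. \tag{29}$$

The first bound is claimed for $t\ge T$ and the second for $t\ge T/3$. We assume both up to some time and derive them with $M_1,M_2$ halved. By continuity they then hold for all time.

The constants are chosen in the order $M_1,R,M_2,T,h_*$. We take $T$ so large that $M_1\theta$ and $M_2\theta$ are as small as needed. The constants $C$ below are then independent of $M_1,M_2,R$ and $T$.

*Step 1: the initial interval.* As $h(0)\to0$, Gronwall's inequality gives $B\to B_0$ and $\dot B\to\dot B_0$ on $[0,T]$, uniformly in the history. We choose $h_*$ so that on this interval $b\le2$, $\nu\le2/(1+t)$, and the first estimate in (10) holds for $B$. In particular $\eta(T)\ge T/2$, and the second bound in (29) holds on $[T/3,T]$ with an absolute $C$ in place of $M_2$.

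The integrand of $\Psi(T,\xi)$ equals

$$\phi(0,x)\Big(1-\frac{\eta(s)}\xi\Big)^{-\beta}b(s)^{-\beta/2}A(s).$$

Here $x\ge T/C$, and the second factor is $1+O((1+s)/T)$. Also $m/\tilde m\le\eta(s)/\eta(T')\le C(1+s)/T$. Since $|A(s)|\le C(1+s)^{-\beta}$, for small $h_*$ we get, uniformly in $\xi$,

$$\Psi(T,\xi)=-ic_0/E_*+O(T^{-\delta}),\qquad\Xi(T,\xi)=O(T^{-\delta}). \tag{30}$$

*Step 2: the relation between $B$ and $\Psi$.* By (29), $B(s)=B(t)[1+O(M_2\theta\nu\tau)]$ on $[t',t]$. With (23), the recent part of the integral in (22) is $B(t)[\int_0^\infty K_0\,d\tau+O(\nu^\delta)]$. Since $iE_0+\int_0^\infty K_0\,d\tau=iE_*$, relations (22), (28) and (29) give

$$B(t)=\frac i{E_*}\Psi(t,\eta(t))\,[1+O(M_1\theta)]. \tag{31}$$

Next, $|\partial_\xi\ln\Psi|\le CM_1\theta\tilde m=-CM_1\theta\,\partial_\xi\ln\tilde\rho$. Integrating in $\xi$,

$$\Big|\ln\frac{\Psi(t,\eta(t))}{\Psi(t,\xi)}\Big|\le CM_1\theta Y,\qquad Y=\ln\frac{\tilde\rho(t,\eta(t))}{\tilde\rho(t,\xi)}\ge0. \tag{32}$$

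We may assume $CM_1\theta\le\lambda$. Then $\tilde\rho^\lambda|B(t')/\Psi(t,\xi)|\le C\tilde\rho^\lambda e^{\lambda Y}\le C\nu^\lambda$.

*Step 3: the first bound.* At fixed $\xi$, (25) and (27) give

$$\partial_t\Psi=\dot t'\phi(0,\tilde x)\tilde\rho^\beta B(t'),\qquad\partial_t\Xi=\dot t'\big(\tilde\rho^\beta|B(t')|-\tilde\rho\,\Xi\big).$$

By Step 2, the ratio $y=\Xi/|\Psi|\le1$ therefore obeys

$$\partial_ty\le\dot t'\tilde\rho\,(C\nu^\lambda-y). \tag{33}$$

Let $\tilde\theta=\eta(t')^{-\delta}$, so that $\theta\le\tilde\theta\le e\theta$. Since $\tilde\rho\ge1/L(t')$, we have $\partial_t\tilde\theta\ge-\delta\dot t'\tilde\rho\,\tilde\theta$. If $(1-\delta)M_0\tilde\theta\ge C\nu^\lambda$, it follows that

$$\partial_t(y-M_0\tilde\theta)\le-\dot t'\tilde\rho\,(y-M_0\tilde\theta).$$

By (19) and (30), a constant $M_0$ exists for which this condition holds and $y\le M_0\tilde\theta$ at $t=T$. Hence $y\le eM_0\theta$, and we choose $M_1=2eM_0$.

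*Step 4: the second bound.* Put $U=\dot B$. Integration by parts on $[t',t]$ gives

$$\frac d{dt}\int_0^tQB\,ds=Q(t,t')B(t')+\int_0^{t'}B\,\partial_tQ\,ds+\int_{t'}^t(B\,\partial Q+QU)\,ds.$$

Differentiate (22), and take $T$ so large that $\ell\ge R$. Then $U$ satisfies the equation preceding (12). By (7), (23) and (28), its source obeys

$$|S|\le C\nu^{1+\delta}|B|+C\nu\,\Xi(t,\eta(t))+C(R^{-\lambda}+\nu^\delta)\sup_{[t',t]}|U|. \tag{34}$$

With $W=\nu\theta|B|$, relations (29) and (31) turn this into $|S|\le C[M_1+(R^{-\lambda}+\nu^\delta)M_2]W$.

For large $T$ we have $|\dot W/W|\le C\nu\le\alpha/2$. Step 1 gives $\sup_{[T-R,T]}|U|\le CW(T)$. So (11) and (12) yield

$$|U|\le\big[CM_1+C_R+C(R^{-\lambda}+\nu^\delta)M_2\big]W.$$

Choose $R$ with $CR^{-\lambda}\le1/8$. Then choose $M_2\ge4(CM_1+C_R)$, large enough also for Step 1, and then $T$ with $C\nu^\delta\le1/8$. The result is $|U|\le M_2W/2$. This proves (29), and hence (21).

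**The case $H\to0$.** Since $\dot t'\tilde\rho=\partial_t\ln\tilde m$, we can integrate (33) from any fixed $t_1\ge T$. Using (26),

$$y(t,\eta(t))\le C\nu(t_1)^\lambda+\frac{m(t_1',\eta(t))}{m(t',\eta(t))}\le C\nu(t_1)^\lambda+\frac{C_{t_1}}{\nu b\eta^2}.$$

The quantity $\nu b\eta^2$ is at least $\max(\eta,\,b/(1+t))$, which tends to infinity. Indeed, if $\eta$ stays bounded, then $1/b$ is decreasing and integrable, so $t/b\to0$. As $t_1$ is arbitrary, $\Xi(t,\eta(t))=o(|B|)$.

Let $u=\limsup|U|/(\nu|B|)$, which is finite. Relations (34) and (12), now with the weight $\nu|B|$, give $u\le CR^{-\lambda}u\le u/8$. Thus $u=0$, and the proof is complete.

## 5 Survival probability at late times and the de Sitter phase

The same estimates determine $\mathcal P$ itself. We absorb $M_1$ and $M_2$ into $C$ and put

$$\kappa=\frac{ic_0}{E_*}=\frac{\Gamma(\beta)\|f(0)\|^2}{E_*}e^{-i\pi\lambda/2}.$$

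By (32), replacing $\Psi(t,\xi)$ by $\Psi(t,\eta(t))$ in $\tilde\rho^\beta B(t')/\Psi(t,\xi)$ causes an error of at most $C\theta\nu^\beta Ye^{-Y}$. With (8) and (31) we obtain

$$\partial_t\ln\Psi=\kappa\,\dot t'\tilde\rho^\beta+O(\theta\nu^\beta).$$

Integrate this from $T$ to $t$ at the fixed value $\xi=\eta(t)$, and use (30) and (31):

$$\ln\frac{B(t)}{B_*}=\kappa\int_{T'}^{t'}\rho(s,\eta(t))^\beta ds+O\Big(T^{-\delta}\Big[1+\int_0^th^\beta ds\Big]\Big). \tag{35}$$

Since $\rho\le C\nu$, under the hypotheses of Theorem 1

$$\mathcal P(t)=\frac{|B_*|^2}{a^{\sigma\beta}\eta^{2\beta}}\exp\Big[O\Big(T^{-\delta}+\int_0^th^\beta ds\Big)\Big]. \tag{36}$$

Suppose now that $h\to h_\infty>0$. Then $\eta$ is bounded, and $\rho(s,\eta(t))\to h_\infty$ when $s$ and $t-s$ both tend to infinity. By (35), every limit point of $-t^{-1}\ln\mathcal P$ has the form

$$\beta h_\infty-2h_\infty^\beta\big[\Re\kappa+O(T^{-\delta})\big]. \tag{37}$$

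So there is no power law tail in a de Sitter phase.

Theorem 1 concerns lifetimes much shorter than $1/H$. For constant $H$ and weak coupling this restriction can be removed. Replace $f$ by $gf$, let $\Gamma_0=2\pi g^2\|v(E_0)\|^2$ be the golden rule width, and put $\Gamma_\infty=-\limsup t^{-1}\ln\mathcal P$.

**Theorem 2.** *If $H>0$ is constant, then as $g\to0$ and $H\to0$, in any relation to each other,*

$$\Gamma_\infty=\min(\Gamma_0,\ \sigma\beta H)\,[1+o(1)]. \tag{38}$$

*Proof.* Now $r=e^{-h\tau}$ and $x=(1-r)/h$, so (16) is a convolution equation. With $\mu=\beta h/2$, the Laplace transform of $A$ is $1/\Delta_h$, where

$$\Delta_h=z+iE_0+g^2J(z)+\frac{g^2F(0,1/h)}{z+\mu},\qquad J=\int_0^\infty e^{-(z+\mu)\tau}[F(r,x)-F(0,1/h)]\,d\tau.$$

By (7), the bracket is $O((1+\tau)^{-\beta})$ for $h\tau\le1$ and $O(h^\beta e^{-h\tau})$ for $h\tau\ge1$. Hence $J$ is analytic and bounded for $\Re z\ge-\mu-h/2$. By dominated convergence, $J(z)-\hat K_0(i\Im z)\to0$ uniformly in the strip $-\mu-h/2\le\Re z\le h$. There are no zeros of $\Delta_h$ with $\Re z>0$, because $|A|\le1$.

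At a zero in the strip,

$$(z+\mu)(z+iE_0+g^2J)=-g^2F(0,1/h),$$

and by (8) the right side is nonzero and of order $g^2h^\beta$. The two factors differ by $iE_0+o(1)$, so one of them is $O(g^2h^\beta)$. Thus either $\Re z=-\mu[1+o(1)]$ or $\Re z=-\frac12\Gamma_0[1+o(1)]$.

Rouché's theorem for $(z+\mu)\Delta_h$ on the circle $|z+\mu|=h/4$ gives a zero of the first kind. If $\Gamma_0\le\beta h$, take the circle of the same radius about $z_1=-iE_0-g^2\hat K_0(-iE_0)$. On it $\Delta_h-(z-z_1)=o(h)$, which gives a zero of the second kind.

Finally, $1/\Delta_h=1/z+O(z^{-2})$, so the inversion contour can be moved past the rightmost zeros. Therefore $\Gamma_\infty$ equals $-2$ times their real part, which proves (38).

## 6 Discussion and conclusions

Inserting (21) into (1), we obtain the corrected criterion

$$d_{H,\Gamma}=[3-\sigma(\lambda+1)]H-\frac{2(\lambda+1)}L+O(\nu\eta^{-\delta}). \tag{39}$$

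Up to the error term, the effective volume grows exactly when

$$\lambda<\lambda_c(t)=\frac{3HL}{\sigma HL+2}-1. \tag{40}$$

If $tH\to q$, equation (15) gives $t/L\to\max(1-\sigma q,0)$. The last part of Theorem 1 then yields the exact limit

$$t\,\Gamma_M(t)\to(\lambda+1)\big(1+|1-\sigma q|\big). \tag{41}$$

The table compares the resulting values of $\lambda_c$ with those obtained from (2). For the present epoch we assume that the state was created early in the radiation era. Then $H_0L\simeq3.2$ for $\sigma=1$ (the standard particle horizon), and $H_0L\gg1$ for $\sigma=2$.

| Epoch | From (2) | $\sigma=1$ | $\sigma=2$ |
|---|---|---|---|
| Radiation, $q=1/2$ | $-1/4$ | $0$ | $1/2$ |
| Matter, $q=2/3$ | $0$ | $1/2$ | $1/2$ |
| Today | $0.43$ | $0.85$ | just below $1/2$ |
| Late de Sitter | no bound | $2$ | $1/2$ |

The redshift therefore relaxes the present-day bound of [8], but it introduces a bound in a de Sitter phase, where (2) gives none. There are three cases, all for large $T$ and $h(0)\le h_*$.

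**If $\sigma(\lambda+1)>3$,** relations (19) and (39) give $d_{H,\Gamma}\le-\nu/C'$ for all $t\ge T$, with a constant $C'>0$. So $\Pi\to0$ for every history (17). By (14), this covers all decays with a bounded amplitude into two or more quanta with independent momenta. By (38), the de Sitter survival condition reduces to the ordinary one, $\Gamma_0<3H$. The mechanism proposed in [6, 9] fails here.

**If $\sigma(\lambda+1)<3$,** the effective volume grows in a de Sitter phase although the lifetime is short. By (14), this requires an amplitude that is singular at zero momentum. An example is the emission of one conformally coupled massless scalar, for which $j=-1/2$, $\lambda=1$ and $d_{H,\Gamma}\simeq H-4/L$. The growth is $\Pi\sim a^{3-\sigma(\lambda+1)}$ to leading order. The fractal dimension of the eternally inflating set, as read off from this growth in [7], becomes $3-\sigma(\lambda+1)$ instead of 3.

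**If $\sigma(\lambda+1)=3$,** the dilution of the tail cancels the growth of the volume. This is the case $\sigma=2$, $\lambda=1/2$ of a nonrelativistic $s$-wave threshold, whose exponent was used in [6, 8]. By (36),

$$\Pi=|B_*|^2\,\eta^{-3}\exp\Big[O\Big(T^{-\delta}+\int_0^tH^{3/2}ds\Big)\Big],$$

so $\Pi$ stays bounded for every asymptotically power law expansion. In an eternal de Sitter phase the second term of (37) decides the outcome. The effective volume then grows, but only at the mean rate

$$\frac{2\sqrt\pi\,\|f(0)\|^2}{E_*}H_\infty^{3/2}\,[1+O(T^{-\delta})], \tag{42}$$

instead of $3H_\infty$. For massless products the boundary case is $\lambda=2$. There $\Re\kappa<0$, and $\Pi\to0$ in a de Sitter phase.

These results are theorems about the model (13). As in [6, 8], a false vacuum domain is represented by one unstable level, and the criterion concerns the mean volume of an ensemble. The background is prescribed. Bubble collisions, back-reaction and upward transitions at the Gibbons–Hawking temperature are not included, and the Breit–Wigner value $\lambda=0$ is not covered.

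Within this framework the question of Krauss and Dent has a definite answer: the power law tail does not persist under exponential expansion. The late time decay rate is set by the Hubble parameter itself, and the fate of a short-lived vacuum is governed by the number $\sigma(\lambda+1)$.
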